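\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cL{{\mathcal L}}
\def\eps{\varepsilon}
\def\distr{{\tt d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\sc Conformal maps, zeros of $L$-functions, and nonresidues at every scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Extending work of Heath-Brown, Banks and Makarov showed that a smooth limiting distribution for the quadratic nonresidues up to $p^u$ forces $L(s,(\cdot|p))$ to vanish at prescribed points near $s=1$. We extend their theorem to a class of multiplicative functions $f$ of conductor $Q$, remove the smoothness hypothesis, prove the converse with multiplicities, and give a form of the result that holds at every scale, including powers of $\log Q$.

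It follows that if $L(s,f)$ has no zeros in a simply connected domain, symmetric in the line $\Re s=1$ and of conformal radius $r$ at $s=1$, then the least $n$ with $f(n)\ne1$ is at most
$$(\log Q)^{4/(\pi r)+o(1)}.$$
For example, the Riemann hypothesis for $L(s,(\cdot|p))$ up to height one implies that the least quadratic nonresidue is $O((\log p)^{2.015})$. For all regions of the usual shape that are free of zeros of $\zeta(s)$, we construct functions with values $\pm1$ which show that the exponent $4/(\pi r)$ is optimal.
\end{abstract}

\tableofcontents

\section{Statement of results}

We first prove a general theorem on the zeros of a sequence of Laplace transforms. We then use it to extend the main result of Banks and Makarov \cite[Theorem~1.2]{BM} to all scales, and to determine how far a given zero-free region controls the least nonresidue.

\subsection{Zeros of Laplace transforms}

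Write $\cL a(z):=\int_0^\infty a(u)e^{-zu}\,du$. Zeros are always counted with multiplicity. A sequence of multisets \emph{converges} to a discrete multiset $Z$ if every disc whose boundary avoids $Z$ eventually contains as many of their points as it contains points of $Z$.

A domain $\Omega\ne\C$ is \emph{admissible} about a real point $c\in\Omega$ if it is simply connected and symmetric in the line $\Re z=c$. There are then a unique $\ell>0$ and a unique conformal bijection
$$\varphi:\Omega\to\{\xi:|\Re\xi|<\ell\},\qquad\varphi(c)=0,\quad\varphi'(c)=1.$$
We call $\ell$ the \emph{half-width} of $\Omega$. It equals $\pi r/4$, where $r$ is the conformal radius of $\Omega$ at $c$. By uniqueness $\varphi$ respects the symmetry, so it maps the left half of $\Omega$ onto the left half of the strip.

\begin{theorem}\label{thm:general}
Fix $\theta>0$. Let $\Omega_j$ be admissible about $0$, with maps $\varphi_j$ and half-widths $\lambda_j\to\infty$. Let $E_j$ be holomorphic on $\Omega_j\cup\{\Re z>0\}$. Assume the following, with constants independent of $j$.
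\begin{itemize}
\item[$(a)$] In $\Re z>0$ we have $E_j\ne0$ and $E_j'/E_j\ll1/\Re z$, and $E_j$ converges locally uniformly to a function $E\not\equiv0$ with $-E'/E=\cL a$, where $a\in L^\infty(0,\infty)$.
\item[$(b)$] $\log|E_j(z)|\le Ce^{\theta\lambda_j}(1+|z|)$ on $\Omega_j$.
\item[$(c)$] $\sum_z|e^{\theta\varphi_j(z)}|\,(1+|\varphi_j(z)|^2)^{-1}\ll1$, where $z$ runs over the zeros of $E_j$.
\end{itemize}
Then $E$ extends to an entire function, the zeros of $E_j$ converge to those of $E$, and in the sense of distributions
\begin{equation}\label{eq:explicit}
a(u)=-\sum_{E(z)=0}e^{zu}\qquad(u>\theta).
\end{equation}
\end{theorem}

\begin{remarks}
The sequence $E_j$ is not assumed to be bounded anywhere in the left half-plane, so Hurwitz's theorem is not available. If $zE(z)=1-\cL\distr(z)$ for a probability density $\distr$, then $1-a(u)=u\sum_n\distr^{*n}(u)/n$, and \eqref{eq:explicit} corresponds to the expansion in \cite[Theorem~1.1]{BM}.
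\end{remarks}

Theorem~\ref{thm:general} is proved in \S\ref{sec:general}. Some facts about half-widths are collected in \S\ref{sec:width}.

\subsection{The least quadratic nonresidue}

Let $n_0(p)$ be the least quadratic nonresidue modulo an odd prime $p$, and write $s=\sigma+it$. Burgess \cite{Bu} proved that $n_0(p)\ll p^{1/(4\sqrt e)+\eps}$. Ankeny \cite{An} obtained $n_0(p)\ll(\log p)^2$ from the Riemann hypothesis for $L(s,(\cdot|p))$. Rodosskii's theorem \cite{Ro}, in the form given in \cite[Chapter~9]{Mo}, yields $n_0(p)\le(C\delta\log p)^{1/\delta}$ if there are no zeros with $\sigma>1-\delta$ and $|t|\le\delta^2\log p$, where $1/\log p<\delta\le1/2$. A variant due to Pathak \cite{Pa} also needs a region whose height grows like $\log p$.

Heath-Brown (see the appendix of \cite{DMV}) observed that if the Burgess exponent is attained, then zeros near $s=1$ can be located exactly. Banks and Makarov \cite{BM} assume that $n_0(p)\ge p^\kappa$ and that the proportion of nonresidues up to $p^u$ tends to $\frac12\int_0^u\distr$. Here $\distr$ is a probability density supported on a compact interval, on which it is twice continuously differentiable and nonzero at the endpoints. They conclude that for each nonzero root $z$ of $\cL\distr(z)=1$ there are zeros $\rho_p$ with $(\rho_p-1)\log p\to z$.

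Without smoothness, Granville and Soundararajan \cite{GS} found subsequences along which the rescaled zeros have infinitely many limits, but did not identify them. They also showed that if $\chi$ is a real primitive character modulo $q$ with $\sum_{n\le x}\chi(n)\gg x$ and $x\ge\exp(\sqrt{\log q})$, then there are zeros within $O(\omega/\log x)$ of $1$, where $\omega:=\log q/\log x$. Kerr, Klurman and Thorner \cite{KKT} reduced the radius to $O(\omega^{1/2}/\log x)$ for $x\ge\exp((\log q)^{49/50})$.

A recent preprint of OpenAI \cite{OA} shows that Dirichlet $L$-functions have no zeros with $\sigma>7/8$. This gives $n_0(p)\ll(\log p)^8$, so Legendre symbols cannot satisfy the hypotheses of \cite{BM}. An extension of that theorem should therefore reach scales as small as a power of $\log p$, or cover functions for which its hypotheses can hold. Ours does both.

Let $\cF(Q)$ be the set of completely multiplicative functions $f$ with $|f|\le1$ for which $L(s,f):=\sum f(n)n^{-s}$ continues holomorphically to $\sigma>1/2$ and satisfies there
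\begin{equation}\label{eq:class}
|L(s,f)|\le Q^{|s-1|}\log Q.
\end{equation}
A nonprincipal character $\chi$ modulo $q$ lies in $\cF(21q)$, since partial summation beyond $n=q$ gives $|L(s,\chi)|\le q^{|s-1|}(1+\log q+2|s|)$. Let $n_0(f)$ be the least $n$ with $f(n)\ne1$.

Let $y_j\to\infty$. We say that $(f_j)$ has \emph{profile} $g$ at the scale $y_j$ if
$$y_j^{-u}\sum_{n\le y_j^u}f_j(n)\longrightarrow g(u)\qquad\text{weak-$*$ in }L^\infty(0,\infty).$$
Every sequence has a subsequence with a profile. We say that $(f_j)$ has \emph{prime profile} $a$ if
\begin{equation}\label{eq:primeprofile}
\frac1{\log y_j}\sum_n\frac{\Lambda(n)f_j(n)}n\,b\Big(\frac{\log n}{\log y_j}\Big)\longrightarrow\int_0^\infty a(u)b(u)\,du
\end{equation}
for every continuous $b$ of compact support. If $g\ne0$, then $a$ exists and is determined by $ug(u)=(a*g)(u)$; see Lemma~\ref{lem:profile}. This is the integral equation of Wirsing used in \cite{GSspec}.

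In the $s$-plane, admissible domains are understood to be admissible about $1$ and contained in $\sigma>1/2$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $f_j\in\cF(Q_j)$ have profile $g\ne0$ at an arbitrary scale $y_j\to\infty$. Fix $\theta>0$. Suppose that there are admissible domains $D_j$, with maps $\varphi_j$ and half-widths $\ell_j$, such that $\ell_j\log y_j\to\infty$ and
\begin{equation}\label{eq:hyp}
\frac{\log Q_j}{\log y_j}\,y_j^{-\theta\ell_j}
+\sum_{\substack{\rho\in D_j\\L(\rho,f_j)=0}}
\frac{y_j^{\theta\Re\varphi_j(\rho)}}{1+|\varphi_j(\rho)\log y_j|^2}\ll1.
\end{equation}
Then $E:=\cL g$ extends to an entire function. The numbers $(\rho-1)\log y_j$, with $\rho$ a zero of $L(s,f_j)$, converge to the zeros of $E$. The prime profile satisfies \eqref{eq:explicit}.

If $\log Q_j\ll\log y_j$, then such domains exist for every $\theta>0$.
\end{theorem}

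\begin{remarks}
The case $f_j=(\cdot|p)$, $y_j=p$ contains the theorem of Banks and Makarov together with its converse. Whenever $\log Q_j/\log y_j\to\infty$, the conclusion can fail if \eqref{eq:hyp} is omitted. Both points are explained in \S\ref{sec:HB}.
\end{remarks}

Let $\Psi(x,Y)$ count the integers up to $x$ with no prime factor exceeding $Y$.

\begin{corollary}\label{cor:main}
For every $\eps>0$ there is a constant $C(\eps)$ with the following property. Let $f\in\cF(Q)$, and suppose that $L(s,f)\ne0$ in an admissible domain of half-width $\ell\ge C(\eps)/\log Q$. Put $Y:=(\ell\log Q)^{1/\ell}$. Then $n_0(f)\le Y^{1+\eps}$. If $f$ is real, then also
$$\Big|\sum_{n\le x}f(n)\Big|\le\Psi(x,Y)+\eps x\qquad(x\ge1).$$
\end{corollary}

\begin{remarks}
Fix $T>0$, and suppose that $L(s,(\cdot|p))$ has no zeros with $\sigma>1/2$ and $|t|<T$. By Proposition~\ref{prop:rectangle},
$$n_0(p)\ll(\log p)^{A(T)+\eps},\qquad A(T):=2+\sum_{n\ge1}\frac4{\cosh2\pi nT}.$$
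We have $A(1)<2.015$ and $A(1/2)<2.361$.

If we take the domain to be a disc, we find that a real character sum of size $\gg x$ forces a zero within $O(\log\omega/\log x)$ of $1$, provided that $\omega$ is large and this radius is at most $1/2$. Thus $\log\omega$ replaces the factors $\omega$ and $\omega^{1/2}$ of \cite{GS,KKT}, and $x$ may be as small as a power of $\log q$. Those papers also count the zeros and allow somewhat smaller sums, which the corollary does not.
\end{remarks}

An admissible domain is \emph{standard} if it has the form $|\sigma-1|<\eta(|t|)$ with $\eta\ge0$ nonincreasing. Vertical strips, rectangles and discs are standard. For these domains the exponent $1/\ell$ is the exact threshold.

\begin{theorem}\label{thm:sharp}
Let $D$ be standard with half-width $\ell$, and let $0<A<1/\ell$. Let $a:(0,\infty)\to[-1,1]$ be measurable, equal to $1$ on $(0,\kappa)$ for some $\kappa\in(0,1]$, and equal to $0$ on $(1,\infty)$. Put $y:=(\log Q)^A$. For every large $Q$ there is an $f_Q\in\cF(Q)$ with values $\pm1$ such that
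\begin{itemize}
\item[$(i)$] $L(s,f_Q)$ has no zeros in $D$ other than those of $\zeta(s)$;
\item[$(ii)$] $n_0(f_Q)>y^\kappa$, and $(f_Q)$ has prime profile $a$ at the scale $y$ as $Q\to\infty$.
\end{itemize}
\end{theorem}

\begin{remarks}
Suppose that $\zeta$ has no zeros in $D$, as is the case if $D$ lies in $|t|\le14$. Then the absence of zeros in $D$ forces the prime profile to vanish beyond $(\log Q)^{1/\ell}$, and permits any profile as above that ends at a smaller power of $\log Q$. The case $\kappa=1$ shows that the exponent in Corollary~\ref{cor:main} cannot be lowered.

This optimality is within $\cF(Q)$. The functions $f_Q$ are not characters, and we obtain no new unconditional bound for $n_0(p)$. A preprint of Liu \cite{Liu} announces a proof of the Riemann hypothesis for Dirichlet $L$-functions. We have not verified \cite{OA} or \cite{Liu}, and we use neither. The latter would supersede Corollary~\ref{cor:main} for Dirichlet characters. It would not affect the results for $\cF(Q)$, which has members with zeros near $1$ (Proposition~\ref{prop:examples}). Proposition~\ref{prop:ankeny} gives a constraint on the zeros that remains in force under the Riemann hypothesis.
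\end{remarks}

The proofs can be outlined as follows. For Theorem~\ref{thm:general} we derive an explicit formula in the coordinate $\varphi$, so that only zeros inside the domain occur. Function theory in a zero-free rectangle goes back to Littlewood and Siegel \cite{Si}, who used it to bound gaps between zeros. For primes beyond the conductor, the link between prime sums and zeros near $1$ has been studied for general multiplicative functions by Koukoulopoulos \cite{Ko1,Ko2}.

For Theorem~\ref{thm:sharp} we solve two $\bar\partial$-problems. They produce a very small change in the prime profile that makes its transform much smaller on the left half of $D$. We then realize the new profile with actual primes. Related constructions of Euler products with prescribed zeros appear in \cite{DMV,Se}.

\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

We usually omit the index $j$. Put $\psi:=\varphi^{-1}$ and $v:=\tan(\pi\xi/4\lambda)$. The variable $v$ ranges over the unit disc as $\xi$ ranges over the strip $|\Re\xi|<\lambda$.

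\begin{lemma}\label{lem:distortion}
We have
\begin{itemize}
\item[$(i)$] $\psi(\xi)=\xi+O(|\xi|^2/\lambda)$ for $|\xi|\le\lambda/2$;
\item[$(ii)$] $|\psi'(\xi)|\le2\Re\psi(\xi)/\Re\xi$ for $0<\Re\xi\le\lambda/2$;
\item[$(iii)$] $\psi(\xi)\ll\lambda(1-|v|)^{-2}$ and $1-|v|^2\ge\cos(\pi\Re\xi/2\lambda)\,e^{-\pi|\Im\xi|/2\lambda}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part $(i)$ and the first bound in $(iii)$ follow from Koebe's growth theorem, applied in the discs $|\xi|<\lambda$ and $|v|<1$. Part $(ii)$ is the Schwarz--Pick lemma, since $\psi$ maps the disc of radius $\Re\xi$ about $\xi$ into the right half-plane. The last bound follows from the identity $1-|\tan w|^2=\cos(2\Re w)/|\cos w|^2$.
\end{proof}

\begin{lemma}\label{lem:explicit}
Assume $(a)$ and $(b)$. Let $b\in C_c^\infty(\theta,\infty)$ and $\tilde b(\xi):=\int b(u)e^{u\xi}\,du$. There are functions $G_j$, compactly supported in $|\Re\xi|<\lambda_j$, such that
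$$\sum_{E_j(z)=0}G_j(\varphi_j(z))\longrightarrow-\int a(u)b(u)\,du.$$
On $\Re\xi\le0$ they converge locally uniformly to $\tilde b$ and satisfy $G_j(\xi)\ll e^{\theta\Re\xi}(1+|\xi|)^{-3}$.
\end{lemma}

\begin{proof}
Let $b$ be supported in $[\theta_1,\infty)$ with $\theta_1>\theta$, and fix $\eta\in(0,1/4)$ with $\theta_1(1-\eta)>\theta$. Put $F:=E_j\circ\psi$ and $U:=\log|F|$. Let $\Pi$ be the rectangle
$$-(1-\eta)\lambda\le\Re\xi\le2,\qquad|\Im\xi|\le\lambda^{5/3}+1.$$

\medskip\emph{Step 1}. By $(a)$ and Lemma~\ref{lem:distortion}$(ii)$,
\begin{equation}\label{eq:logder}
F'/F(\xi)\ll1/\Re\xi\qquad(0<\Re\xi\le\lambda/2).
\end{equation}
Also $F(1)\to E(1)$, which is nonzero by Hurwitz's theorem. Hence $U(\lambda/2)=O(\log\lambda)$.

Regard $U$ as a subharmonic function of $v$. On the circle $|v|=R$ it is bounded above by $O(\lambda e^{\theta\lambda}(1-R)^{-2})$, by $(b)$ and Lemma~\ref{lem:distortion}$(iii)$. The point $\xi=\lambda/2$ corresponds to $v=\tan(\pi/8)<1/2$. For $1/2\le R<1$ the Poisson kernel at this point lies between two positive constants, and the Poisson integral of $U$ is at least $U(\lambda/2)$. So the mean of $|U|$ on $|v|=R$ is also $O(\lambda e^{\theta\lambda}(1-R)^{-2})$.

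On $\Pi$, both $(1-|v|)^{-1}$ and $|d\xi/dv|$ are at most $e^{o(\lambda)}$. With $dA$ the area measure in $\xi$, we obtain
\begin{equation}\label{eq:L1}
\iint_{\Pi\cap\{|v|\ge1/2\}}|U|\,dA\le e^{(\theta+o(1))\lambda}.
\end{equation}

\medskip\emph{Step 2}. Put $K(\xi):=e^{(\xi/\lambda)^2}\tilde b(\xi)$. Integration by parts gives
\begin{equation}\label{eq:K}
|K(\xi)|+|K'(\xi)|\ll e^{\theta_1\Re\xi}(1+|\xi|)^{-3}e^{-(\Im\xi/\lambda)^2}\qquad(\xi\in\Pi).
\end{equation}
Choose smooth cutoffs $\alpha_1,\alpha_2$ with values in $[0,1]$ and bounded first and second derivatives, as follows. The function $\alpha_1$ equals $1$ if $\Re\xi\ge1-(1-\eta)\lambda$ and $|\Im\xi|\le\lambda^{5/3}$. It vanishes if $\Re\xi\le-(1-\eta)\lambda$ or $|\Im\xi|\ge\lambda^{5/3}+1$. The function $\alpha_2$ is a fixed function of $\Re\xi$, equal to $1$ for $\Re\xi\le1$ and to $0$ for $\Re\xi\ge2$.

Then $G:=K\alpha_1\alpha_2$ is supported in $\Pi$ and has the last two properties in the lemma. Since $\Delta U/2\pi$ is the counting measure of the zeros of $F$, and $\Delta=4\partial\bar\partial$, we have
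$$\sum_{F(\xi)=0}G(\xi)=\frac2\pi\iint U\,\partial(K\alpha_2\bar\partial\alpha_1)\,dA-\frac1{2\pi}\iint\frac{F'}F\,K\alpha_1\alpha_2'\,dA.$$
In the second term we integrated by parts, using $2\partial U=F'/F$ in $\Re\xi>0$.

The first integrand is supported within distance $1$ of the left, top and bottom sides of $\Pi$, where $|v|\ge1/2$. By \eqref{eq:L1} and \eqref{eq:K}, the first term is
$$\ll e^{(\theta+o(1))\lambda}\big(e^{-\theta_1(1-\eta)\lambda}+e^{-\lambda^{4/3}}\big)=o(1).$$

In the second term $1\le\Re\xi\le2$, and $F'/F\to-\cL a$ pointwise by $(a)$ and Lemma~\ref{lem:distortion}$(i)$. Dominated convergence applies by \eqref{eq:logder} and \eqref{eq:K}. By Plancherel's theorem the limit is
$$\int_1^2\alpha_2'(x)\,\frac1{2\pi}\int_\R\cL a(x+i\tau)\,\tilde b(x+i\tau)\,d\tau\,dx=-\int a(u)b(u)\,du,$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Lemma~\ref{lem:distortion}$(i)$, each compact set eventually lies in $\Omega_j$, and $\varphi_j$ tends locally uniformly to the identity. By $(c)$, a compact set contains a bounded number of zeros of $E_j$. Pass to a subsequence along which the zeros converge to a multiset $Z$. It lies in $\Re z\le0$, and by $(c)$,
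\begin{equation}\label{eq:Z}
\sum_{z\in Z}\frac{e^{\theta\Re z}}{1+|z|^2}<\infty.
\end{equation}
Again by $(c)$, the zeros with $|\varphi_j(z)|>R$ contribute $O(1/R)$ to the sum in Lemma~\ref{lem:explicit}. Letting $j\to\infty$ and then $R\to\infty$ gives
\begin{equation}\label{eq:tested}
\int a(u)b(u)\,du=-\sum_{z\in Z}\tilde b(z)\qquad(b\in C_c^\infty(\theta,\infty)).
\end{equation}

Let $\alpha$ be smooth, equal to $0$ for $u\le\theta+1$ and to $1$ for $u\ge\theta+2$. For $\Re w>0$, take $b(u)=\alpha(u)(1-\alpha(u-n))e^{-wu}$. Two integrations by parts give $\tilde b(z)\ll_we^{\theta\Re z}(1+|z|^2)^{-1}$ on $Z$, uniformly in $n$. We may therefore let $n\to\infty$, and we find that
$$\frac{E'}E(w)=-\cL\big((1-\alpha)a\big)(w)+\sum_{z\in Z}\frac{\cL\alpha'(w-z)}{w-z}.$$
The first term is entire. By \eqref{eq:Z} the series converges locally uniformly off $Z$, and $\cL\alpha'(0)=1$. So $E'/E$ is meromorphic in $\C$, with simple poles whose residues are the multiplicities in $Z$. Hence $E$ is entire and $Z$ is its multiset of zeros.

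In particular $Z$ does not depend on the subsequence, so the whole sequence of zeros converges. Finally, \eqref{eq:tested} is \eqref{eq:explicit}.
\end{proof}

\section{On the half-width of a domain}\label{sec:width}

Here domains are admissible about $w=0$, and we write $x:=-\Re w$ and $P:=-\Re\varphi$. By conformal invariance, $1-P/\ell$ is the harmonic measure, in the left half of the domain, of the part of the imaginary axis inside the domain.

\begin{proposition}\label{prop:rectangle}
The half-width of the rectangle $|x|<\delta$, $|\Im w|<T$ satisfies
$$\frac1\ell=\frac1\delta\Big(1+\sum_{n\ge1}\frac2{\cosh(\pi nT/\delta)}\Big).$$
\end{proposition}

\begin{proof}
For $0<x<\delta$ we have
$$\frac P\ell=\frac x\delta+\sum_{n\ge1}\frac2{\pi n}\sin\frac{\pi nx}\delta\cdot\frac{\cosh(\pi n\Im w/\delta)}{\cosh(\pi nT/\delta)}.$$
Indeed, both sides are bounded and harmonic, vanish for $x=0$, and equal $1$ on the other three sides. Now differentiate in $x$ at $w=0$.
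\end{proof}

\begin{lemma}\label{lem:standard}
Let $D$ be standard with half-width $\ell$, and put $\Omega:=D-1$. Let $\Omega_\eps$ be the union of the open axis-parallel squares of side $2\eps$ centered at the points of $\Omega\cup i\R$. The half-width $\ell_\eps$ of $\Omega_\eps$ tends to $\ell$ as $\eps\to0$. For fixed $\eps$, the function $P$ of $\Omega_\eps$ satisfies
$$(1+o(1))\,x\le P(w)\le\ell_\eps x/\eps\qquad(x\to0^+),$$
uniformly in $\Im w$.
\end{lemma}

\begin{proof}
Decreasing $|\Re w|$ or $|\Im w|$ keeps a point inside $\Omega$, and likewise inside $\Omega_\eps$. It follows that $\Omega_\eps$ is admissible, and that the interior of $\bigcap_\eps\Omega_\eps=\overline\Omega\cup i\R$ is $\Omega$. Carath\'eodory's kernel theorem gives $\ell_\eps\to\ell$.

The upper bound is the maximum principle in the strip $0<x<\eps$. For the lower bound, let $\tau>0$ and let $w^*$ be the reflection of $w$ in the line $\Im w=\tau/2$. On the part of $\Omega_\eps$ with $x>0$ and $\Im w>\tau/2$, we have $w^*\in\Omega_\eps$. There $P(w)-P(w^*)$ is bounded and harmonic, with nonnegative lower limits on the boundary. Hence $P(-x+i\tau)\ge P(-x)=(1+o(1))x$. The case $\tau<0$ follows by symmetry.
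\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{The two profiles}

\begin{lemma}\label{lem:profile}
Let $f_j$ be completely multiplicative with $|f_j|\le1$ and with profile $g\ne0$. Then
$$E_j(z):=\frac1{\log y_j}L\Big(1+\frac z{\log y_j},f_j\Big)$$
satisfies hypothesis $(a)$ with $E=\cL g$, and $a$ is the prime profile.

Conversely, suppose that the prime profile $a$ exists and that $n_0(f_j)>y_j^\kappa$ for some $\kappa>0$. Then the profile $g$ exists, and $z\cL g(z)=\exp\big(-\int_0^\infty(1-a(u))e^{-zu}\,du/u\big)$.
\end{lemma}

\begin{proof}
Let $g_j(u):=y_j^{-u}\sum_{n\le y_j^u}f_j(n)$. Partial summation gives $E_j(z)=(1+z/\log y_j)\cL g_j(z)$, which tends to $\cL g(z)$ locally uniformly in $\Re z>0$. The Euler product gives $E_j\ne0$ and $E_j'/E_j\ll1/\Re z$ there.

By Mertens' theorem, any limit point of the measures in \eqref{eq:primeprofile} has a density $a$ with $|a|\le1$. Their Laplace transforms are $-E_j'/E_j$, and these converge to $\cL a$ along the same subsequence. Thus $\cL a=-E'/E$, which determines $a$.

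For the converse, any weak-$*$ limit point $g$ of $g_j$ equals $1$ on $(0,\kappa)$. So $z\cL g(z)$ tends to $1$ as $z\to+\infty$, and by the first part its logarithmic derivative is $\cL(1-a)$.
\end{proof}

\subsection{Proofs of the theorem and its corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $E_j$ as in Lemma~\ref{lem:profile} and $\Omega_j:=(D_j-1)\log y_j$, so that $\lambda_j=\ell_j\log y_j$. With $\omega_j:=\log Q_j/\log y_j$, the bound \eqref{eq:class} gives
\begin{equation}\label{eq:growth}
\log|E_j(z)|\le\log\omega_j+\omega_j|z|\le\omega_j(1+|z|).
\end{equation}
The two terms of \eqref{eq:hyp} now give $(b)$ and $(c)$, and Theorem~\ref{thm:general} applies.

Suppose that $\omega_j\ll1$, and let $D_j$ be the disc $|s-1|<1/8$. By \eqref{eq:growth} and Jensen's formula centered at $z=1$, the function $E_j$ has $O(R)$ zeros in $|z|\le R$ for $1\le R\le\frac18\log y_j$. Koebe's theorem gives $|\varphi_j(s)|\ge|s-1|/4$, so \eqref{eq:hyp} holds for every $\theta>0$.
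\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Take a sequence of counterexamples with $\ell\log Q\to\infty$. Since $\ell\le1/2$ by the Schwarz lemma, $Y\to\infty$. If $y\ge Y$ and $y^\theta\ge Y$, then
$$\ell\log y\ge\log(\ell\log Q)\to\infty,\qquad\frac{\log Q}{\log y}\le\ell\log Q\le y^{\theta\ell}.$$
The sum in \eqref{eq:hyp} is empty. So for any nonzero profile at the scale $y$, Theorem~\ref{thm:main} shows that $E$ has no zeros and that
\begin{equation}\label{eq:vanish}
a=0\quad\text{almost everywhere on }(\theta,\infty).
\end{equation}

If $n_0(f)>Y^{1+\eps}$, take $y=Y^{1+\eps}$ and $\theta=1/(1+\eps)$, and pass to a subsequence with a profile. Then $g=a=1$ on $(0,1)$, which contradicts \eqref{eq:vanish}.

Now let $f$ be real, put $m(x):=x^{-1}\sum_{n\le x}f(n)$, and suppose that $|m(y)|>\Psi(y,Y)/y+\eps$. Then $y>Y$, and we may assume that $\log Y/\log y\to\theta_0\in[0,1]$. Elliott \cite{El} proved that for multiplicative functions bounded by $1$,
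$$\big||m(x)|-|m(x/w)|\big|\ll\Big(\frac{\log2w}{\log x}\Big)^{1/19}\qquad(1\le w\le\sqrt x).$$
For real $f$ the same bound holds for $m(x)-m(x/w)$, because the partial sum has size at most $1$ where it changes sign. Hence, along a subsequence, $m(y^u)$ converges locally uniformly on $(0,\infty)$ to a continuous function $g$ with $|g(1)|\ge\eps$.

Fix $\theta>\theta_0$. By \eqref{eq:vanish}, for $\Re z>0$ the part of the Euler product of $L(1+z/\log y,f)$ with $p>y^\theta$ tends to $\exp\int_\theta^\infty a(u)e^{-zu}\,du/u=1$. So $g$ is also the profile of the restriction of $f$ to integers with no prime factor exceeding $y^\theta$. Therefore $|g(u)|$ is at most the value of Dickman's function at $u/\theta$. Taking $u=1$ and letting $\theta\downarrow\theta_0$ gives $|g(1)|\le\lim\Psi(y,Y)/y$, a contradiction.
\end{proof}

\begin{remark}
Theorem~\ref{thm:general} also applies in higher degree. Let $-L'/L(s)=\sum\Lambda_L(n)n^{-s}$ with $\Lambda_L(n)\ll\Lambda(n)$, and let $L$ be holomorphic with $\log|L(s)|\le|s|\log Q$ for $\sigma>1/2$, and $L(s)\to1$ as $\sigma\to\infty$. The $L$-functions of holomorphic newforms are examples. If $L$ has no zeros in a fixed admissible domain of half-width $\ell$, then for every fixed $B$,
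$$\sum_{(\log Q)^{1/\ell}<n\le(\log Q)^B}\frac{\Lambda_L(n)}n=o(\log\log Q).$$
To see this, apply the theorem with $\theta=1/\ell$ to subsequences of $L(1+z/M)/L(1+1/M)$, where $M=\log\log Q$.
\end{remark}

\section{Proof of Theorem~\ref{thm:sharp}}

We write $w:=s-1$ and $x:=-\Re w$.

\subsection{Two technical lemmas}

\begin{lemma}\label{lem:glue}
Fix an integer $N\ge3$ and $\delta>0$. Let $U\subset\{x<1\}$ be open, and let $V$ be continuous and subharmonic on $U$. Let $\alpha:U\to[0,1]$ be smooth, with bounded gradient, and equal to $1$ for $x\le\delta$. Let $G$ be holomorphic near the support of $\alpha$, with $|G|\le e^V(1+|w|)^{-N}$ on the support of $\nabla\alpha$.

Then there is a holomorphic function $G^*$ on $U$ with the following property. If the closed disc $S$ of radius $\tau\le1$ about $w$ lies in $U$, then
$$G^*(w)\ll\max_S|\alpha G|+(1+|w|)^{3-N}\max_Se^V.$$
If moreover $\alpha=1$ on $S$, then
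$$G^*(w)-G(w)\ll|w|(1+|w|)^{2-N}\max_Se^V.$$
The constants depend only on $N,\delta,\alpha,\tau$. If the data are symmetric under complex conjugation, then $G^*$ can be taken real on the real axis.
\end{lemma}

\begin{proof}
H\"ormander's theorem \cite[Theorem~4.4.2]{Ho} states in this setting that $\bar\partial v=h$ has a solution with
$$\iint_U|v|^2e^{-2V}(1+|w|^2)^{-2}\,dA\le\iint_U|h|^2e^{-2V}\,dA,$$
whenever the right side is finite. Put $m(w):=w(w+2)^{-N}$ and $h:=G\bar\partial\alpha/m$. Then $h$ is supported in $\delta\le x<1$ and $h\ll e^V/(1+|w|)$, so the right side is $O(1)$.

The function $G^*:=\alpha G-mv$ is holomorphic, and so is $v$ in the interior of $\{\alpha=1\}$. By the Cauchy--Schwarz inequality the mean of $|v|$ over $S$ is $\ll(1+|w|)^2\max_Se^V$. Both bounds follow from the mean value property. For the last assertion, average $G^*(w)$ and $\overline{G^*(\bar w)}$.
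\end{proof}

\begin{lemma}\label{lem:primes}
Fix $\eta\in(0,1)$. Let $h:[0,\infty)\to[0,2-\eta]$ be measurable and vanish on $[0,u_0)$, where $u_0\ge1$. There is a completely multiplicative $f$ with values $\pm1$ such that $n_0(f)>e^{u_0}$ and
$$L(s,f)=\zeta(s)\exp\Big(-\int_0^\infty h(u)e^{(1-s)u}\,\frac{du}u+r(s)\Big)\qquad(\sigma>1),$$
where $r$ is holomorphic and $O_\eta(|s|)$ in $\sigma>1/2$. If $h_j$ are such functions and $h_j(u\log y_j)\to1-a(u)$ weak-$*$ with $y_j\to\infty$, then the corresponding $f_j$ have prime profile $a$.
\end{lemma}

\begin{proof}
In this proof $t$ and $v$ are positive real variables. Put $H(t):=\frac12\int_1^th(\log v)\,dv$. Going through the primes in order, set $f(p)=-1$ exactly when the sum of $\log p'$ over the earlier primes with $f(p')=-1$ is less than $H(p)$. Then $n_0(f)>e^{u_0}$. Put
$$\Xi(t):=\sum_{p\le t,\ f(p)=-1}\log p-H(t).$$
Clearly $\Xi(t)\le\log t$. Also $\Xi(p)\ge0$ whenever $f(p)=1$. Considering the last such prime up to $t$, or the point $1$ if there is none, we get
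$$-\Xi(t)\le\Xi^*(t):=\sup_{1\le v\le t}\big((1-\eta/2)(t-v)-\vartheta(t)+\vartheta(v)\big),$$
where $\vartheta$ is Chebyshev's function. We claim that
\begin{equation}\label{eq:deficit}
\int_X^{2X}\Xi^*(t)\,dt\ll_\eta X^{1.49}.
\end{equation}

Let $\mathsf A(\sigma)$ be the least exponent with $N(\sigma,T)\le T^{\mathsf A(\sigma)(1-\sigma)+o(1)}$ for the zeros of $\zeta$. Gafni and Tao \cite[Theorem~1.2]{GT}, following Bazzanella and Perelli, bound the set of $v\in[X,2X]$ for which the prime number theorem in $(v,v+v^\beta]$ fails by a fixed proportion. For every $\eps>0$, its measure is at most $X^{\nu+o(1)}$, where
$$\nu:=\sup\Big\{(1-\beta)(1-\sigma)\mathsf A(\sigma)+2\sigma-1:\ 0\le\sigma<1,\ \mathsf A(\sigma)\ge\frac1{1-\beta}-\eps\Big\}.$$
By Huxley \cite{Hu}, $\mathsf A(\sigma)\le12/5$ for all $\sigma$, and $\mathsf A(\sigma)\le3/(3\sigma-1)$ for $\sigma\ge3/4$. Take $\beta=0.49$ and $\eps$ small. Only $\sigma\le0.85$ can then occur, so $\nu<0.89$. Prime powers are negligible, and hence
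$$\cE:=\{v\in[X/2,2X]:\vartheta(v+v^\beta)-\vartheta(v)<(1-\eta/4)v^\beta\}$$
has measure $O(X^{0.89})$.

Let $t\in[X,2X]$ with $X$ large. The prime number theorem holds in all intervals $[v,t]$ of length at least $t^{3/5}$ \cite{Hu}, so $\Xi^*(t)\ll X^{3/5}$. Suppose that $\Xi^*(t)>CX^\beta$, where $C=C(\eta)$ is large. Then some interval $I=[t_0,t]$ with $CX^\beta<|I|<t^{3/5}$ satisfies $\vartheta(t)-\vartheta(t_0)<(1-\eta/2)|I|$. Integrating $\vartheta(v+v^\beta)-\vartheta(v)$ over $t_0\le v\le t-t^\beta$ gives
$$(1-\eta/4)\,t_0^\beta\,\big(|I|-t^\beta-|\cE\cap I|\big)\le(1-\eta/2)\,t^\beta|I|.$$
Thus $|\cE\cap I|\ge\eta|I|/8$. By the Hardy--Littlewood maximal inequality, the set of such $t$ has measure $O(X^{0.89})$. Since $0.89+3/5=1+\beta=1.49$, this proves \eqref{eq:deficit}.

It follows that $\int_1^\infty|\Xi(t)|t^{-3/2}\,dt\ll_\eta1$. From the Euler products,
$$r(s)=-2\int_e^\infty\frac{t^{-s}}{\log t}\,d\Xi(t)-2\sum_{f(p)=-1}\ \sum_{\text{odd }k\ge3}\frac{p^{-ks}}k.$$
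Integration by parts gives the assertion about $r$. It also gives \eqref{eq:primeprofile} for continuously differentiable $b$, which suffices.
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We may assume that $a\ge-1+\eta$ for some $\eta\in(0,1/2)$. The general case follows on replacing $a$ by $\max(a,-1+\eta)$ and letting $\eta\to0$ sufficiently slowly with $Q$. Put $M:=\log\log Q$, so that $\log y=AM$. All constants below are independent of $Q$, and all choices are symmetric under conjugation.

\medskip\emph{Step 1: a weight}. By Lemma~\ref{lem:standard} we can fix $\eps<1/12$ such that the half-width $\ell'$ of $\Omega_{6\eps}$ satisfies $A\ell'<1$. Let $P$ be the function attached to $\Omega_{6\eps}$. Put
$$U_n:=\Omega_{n\eps}\cup\{x<0\}\qquad(1\le n\le6).$$
These sets lie in $\{x<1\}$ and are closed under translation to the right. The open square of side $2\eps$ about a point of $U_n$ lies in $U_{n+1}$.

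Fix $A<A_1<A_2<1/\ell'$, put $\mu:=A_2\ell'$, and fix $\mu'\in(\mu,1)$. By Lemma~\ref{lem:standard} there is a $\delta\in(0,\eps/2)$ such that $A_2P\ge A_1x$ for $0\le x\le2\delta$. On $U_6$ define
$$W:=A_2P\quad(x>0),\qquad W:=A_1x\quad(x\le0).$$
Since $P$ is odd in $x$, we have $W=\max(A_2P,A_1x)$ for $|x|<2\delta$. Thus $W$ is subharmonic. Also $W<\mu$, and so $2A_1\delta<\mu$.

\medskip\emph{Step 2: a transform that is small on $U_5$}. Let $h_0$ be the convolution of $1-a(u/\log y)$, extended by zero to $u\le0$, with a fixed smooth probability density supported in $[0,1]$. Then $0\le h_0\le2-\eta$. We have $h_0=0$ for $u\le\kappa\log y$ and $h_0=1$ for $u\ge AM+1$, and each derivative of $h_0$ is $O(1)$. Hence $B_0:=\cL h_0'=w\cL h_0$ is entire, $B_0(0)=1$, and
$$B_0(w)\ll Me^{AM\max(x,0)}(1+|w|)^{-8}\qquad(x\le1).$$

Put $c:=(A_1-A)\delta/3$, so that $W-2c\ge Ax+c$ for $\delta\le x\le2\delta$. Apply Lemma~\ref{lem:glue} on $U_6$ with $G=B_0$, $N=8$, $V=M(W-2c)$, and a cutoff in $x$ that falls from $1$ to $0$ on $[\delta,2\delta]$. We obtain a holomorphic function $B$ with
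\begin{equation}\label{eq:B1}
B(w)\ll e^{\mu M}(1+|w|)^{-5}\qquad(w\in U_5).
\end{equation}
By the upper bound in Lemma~\ref{lem:standard}, there is a $\tau\in(0,\delta/2)$ such that $W\le A_1x+c$ on the disc of radius $\tau$ about any $w$ with $x=-\Re w\le\tau$. Therefore
\begin{equation}\label{eq:B2}
B(w)-B_0(w)\ll e^{-cM}e^{A_1Mx}|w|(1+|w|)^{-6}\qquad(x\le\tau).
\end{equation}
In particular $B(0)=1$. Integrating along horizontal rays, define on $U_5$
$$R(w):=\frac w{w+2}\exp\Big(-\int_w^{w+\infty}\Big(\frac{B(\xi)}\xi-\frac2{\xi(\xi+2)}\Big)d\xi\Big).$$
The integrand is holomorphic and $O(e^{\mu M}(1+|\xi|)^{-2})$. We have $R'/R=B/w$, and $R=\exp(-\int_w^{w+\infty}B(\xi)\,d\xi/\xi)$ for $|w|\ge2$. By \eqref{eq:B1}, on $U_5$,
\begin{equation}\label{eq:R}
R(w)=\frac w{w+2}\exp(O(e^{\mu M})),\qquad R(w)-1\ll\frac{\exp(O(e^{\mu M}))}{(1+|w|)^5}.
\end{equation}

\medskip\emph{Step 3: continuation to a half-plane}. On $\{x<1\}\setminus\overline{U_2}$ let $V_0$ be the harmonic measure of the line $x=1$, and put $V_0:=0$ on $\overline{U_2}$. Every point of $\partial U_2$ is the end of a ray in $\overline{U_2}$, and so is regular. Hence $V_0$ is continuous and subharmonic on $\{x<1\}$.

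If $w\notin U_3$, the open square of side $2\eps$ about $w$ misses $U_2$, and so do its translates to the left. Comparison with the harmonic measure in the resulting rectangle gives $V_0(w)\ge2c_1$ for a constant $c_1>0$.

Apply Lemma~\ref{lem:glue} on $\{x<1\}$ with $G=R-1$, $N=5$, a cutoff equal to $1$ on $U_3$ and supported in $U_4$, and
$$V=e^{\mu'M}(V_0-c_1)+A_1Mx.$$
The hypothesis on $G$ holds by \eqref{eq:R}, since $\mu'>\mu$. The function $R^*:=1+G^*$ is holomorphic for $x<1$, and
\begin{equation}\label{eq:Rstar}
\log|R^*(w)|\le O\big((\log Q)^{\mu'}\big)\qquad(x\le1/2).
\end{equation}
As $V_0=0$ on $U_2$, the second bound of the lemma and \eqref{eq:R} give
\begin{equation}\label{eq:ratio}
\frac{R^*(w)}{R(w)}-1\ll\exp\big(-\tfrac12c_1e^{\mu'M}\big)\,e^{A_1Mx}(1+|w|)^{-2}\qquad(w\in U_1).
\end{equation}
The right side is $o(1)$. So the only zero of $R^*$ in $U_1$ is a simple zero at $0$.

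\medskip\emph{Step 4: the multiplicative function}. Put $J:=(R^*)'/R^*-B_0/w$. By \eqref{eq:B2}, \eqref{eq:ratio} and Cauchy's estimate, $J$ is holomorphic near $\{x\le0\}$, and
$$J(w)\ll e^{-cM}e^{A_1Mx}(1+|w|)^{-2}\qquad(x\le0).$$
By Fourier inversion and a contour shift to the right, $J=\cL h_1$, where $h_1$ is real, is $O(e^{-cM})$, and vanishes for $u<A_1M$. Since $h_0=1$ for $u\ge A_1M$, the function $h:=h_0+h_1$ takes values in $[0,2-\eta]$. Moreover
$$R^*(w)=\exp\Big(-\int_0^\infty h(u)e^{-wu}\,\frac{du}u\Big)\qquad(\Re w>0),$$
because both sides have logarithmic derivative $\cL h$ and tend to $1$ as $w\to+\infty$.

Lemma~\ref{lem:primes} now provides a function $f_Q$ with values $\pm1$ that satisfies $(ii)$, and for which
$$L(s,f_Q)=\zeta(s)R^*(s-1)e^{r(s)}.$$
The right side is holomorphic for $\sigma>1/2$. Since $D-1\subset U_1$, property $(i)$ holds.

It remains to check \eqref{eq:class}. If $|w|\ge1/M$, then \eqref{eq:Rstar} gives
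$$\log|L(s,f_Q)|\le O\big((\log Q)^{\mu'}+|s|\big)\le|w|\log Q.$$
If $|w|\le1/M$, then $(B_0-1)/w=-\cL(1-h_0)\ll M$, and so $R'/R-1/w\ll M$ by \eqref{eq:B2}. Together with \eqref{eq:ratio} and $|R^*(1/M)|\le1$, this gives $R^*(w)\ll M|w|$. Hence $L(s,f_Q)\ll M=o(\log Q)$ there, and $f_Q\in\cF(Q)$ for large $Q$.
\end{proof}

\section{Connection with the results of Heath-Brown and Banks--Makarov}\label{sec:HB}

Under the hypotheses of \cite[Theorem~1.2]{BM}, the Legendre symbols have profile $g(u)=\int_u^\infty\distr$ at the scale $y=p$, and they lie in $\cF(21p)$. In the notation of that paper,
$$zE(z)=1-\cL\distr(z)=1-\widehat\distr(iz),\qquad E(0)\ne0.$$
So the zeros of $E$ are the numbers $-ik$ with $\widehat\distr(k)=1$ and $k\ne0$. Theorem~\ref{thm:main} shows that these are limits of rescaled zeros, with the correct multiplicities, and that there are no other limits.

We next show that such profiles occur in $\cF(Q)$, and that $\log Q\ll\log y$ is the full range in which \eqref{eq:hyp} can be omitted.

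\begin{proposition}\label{prop:examples}
Let $\distr(u)=3/(2u)$ on $[e^{-2/3},1]$ and $\distr=0$ elsewhere. Let $g(u)=\int_u^\infty\distr$, and let $y_j\to\infty$.
\begin{itemize}
\item[$(i)$] For some constant $C$ and all large $j$, there are $f_j\in\cF(y_j^C)$ with values $\pm1$ and profile $g$.
\item[$(ii)$] If $\log Q_j/\log y_j\to\infty$, then for large $j$ there are $f_j\in\cF(Q_j)$ with values $\pm1$ and profile $g$, such that none of the infinitely many zeros of $\cL g$ is a limit point of the numbers $(\rho-1)\log y_j$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $R:=1-\cL\distr$ and $h(u):=u\sum_n\distr^{*n}(u)/n$. Then $R'/R=\cL h$ and $h=u\distr+h*\distr$. Since $2e^{-2/3}>1$, we have $h=u\distr\le3/2$ on $[0,1]$. For $u>1$, the value $h(u)$ is an average of earlier values. Thus $0\le h\le3/2$ everywhere.

Apply Lemma~\ref{lem:primes} to $h(u/\log y)$. By Lemma~\ref{lem:profile} the resulting functions have profile $g$. Since $|R(z)|\le|z|e^{|z|}$,
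$$L(s,f)=\zeta(s)R((s-1)\log y)e^{r(s)}\ll y^{|s-1|}e^{O(|s|)}\log y.$$
This proves $(i)$.

The function $\cL g$ has exponential type and tends to zero along the imaginary axis, so it has infinitely many zeros by Hadamard's theorem. We have $|\cL\distr(z)|<1$ for $\Re z\ge0$, $z\ne0$, and $R'(0)\ne0$. By the Riemann--Lebesgue lemma there is thus a $\delta>0$ with $|R(z)|\gg|z|/(1+|z|)$ for $\Re z\ge-2\delta$. Put $T:=(\log Q/\log y)^{1/2}$ and
$$R_T(z):=R(z)+ze^{-T(z+\delta)}\Big(\frac{1-e^{-z}}z\Big)^3.$$
Cauchy's estimate on discs of radius $1/T$ gives
$$R_T'/R_T-R'/R\ll Te^{-\delta T}e^{-T\Re z}(1+|z|)^{-2}\qquad(\Re z\ge0).$$
Hence $R_T'/R_T=\cL h_T$, where $h_T-h$ is uniformly $o(1)$ and vanishes for $u<T$. Since $h(u)\to1$ as $u\to\infty$ by \cite[Theorem~1.1]{BM}, we have $0\le h_T\le3/2$ for large $T$.

The argument for $(i)$, with $R_T(z)\ll|z|e^{(T+3)|z|}$, now gives functions in $\cF(Q)$ with profile $g$. Every zero of $\cL g$ has $\Re z<-2\delta$, and $R_T\to\infty$ uniformly near any such point. This proves $(ii)$.
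\end{proof}

Heath-Brown located zeros on the assumption that the Burgess exponent is attained. The next result does this for the exponent of Corollary~\ref{cor:main}. By Theorem~\ref{thm:sharp}, its hypotheses can be met when $D$ is a disc, for example.

\begin{corollary}
Let $D$ be a convex admissible domain of half-width $\ell$. Let $f_j\in\cF(Q_j)$ with $Q_j\to\infty$. Suppose that $L(s,f_j)\ne0$ in $D$ and that $n_0(f_j)\ge(\log Q_j)^{1/\ell+o(1)}$. Then every disc centered at a boundary point of $D$ with $1/2<\sigma<1$ contains at least $(\log Q_j)^{1-o(1)}$ zeros of $L(s,f_j)$.
\end{corollary}

\begin{proof}
Let $S$ be such an open disc, of small radius $\eps$. Let $D'$ be the union of $D$, $S$ and the reflection of $S$ in $\sigma=1$. By convexity $D'$ is admissible, and by the Schwarz lemma its half-width $\ell'$ exceeds $\ell$. Let $\varphi$ be its map.

Take $1/\ell'<A<1/\ell$, $y=(\log Q)^A$ and $\theta=1/(A\ell')<1$. Every subsequential profile has $g=a=1$ on $(0,1)$. If \eqref{eq:hyp} held for $D'$ along a subsequence, then $E$ would have no zeros, since there are none in $D$. Then $a$ would vanish on $(\theta,1)$, which is false. The first term of \eqref{eq:hyp} is bounded, so
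$$\sum_{\rho\in S}(\log Q)^{\Re\varphi(\rho)/\ell'}\longrightarrow\infty.$$

Now $1+\Re\varphi/\ell'$ is the harmonic measure of $D'\cap\{\sigma=1\}$ in the left half of $D'$. By convexity each point of $S$ lies within $3\eps$ of $\partial D'$, while its distance from $\sigma=1$ is $\gg1$. Beurling's projection theorem bounds this harmonic measure by $O(\sqrt\eps)$ on $S$. Thus $S$ contains at least $(\log Q)^{1-O(\sqrt\eps)}$ zeros, and $\eps$ can be taken arbitrarily small.
\end{proof}

Finally, suppose that all zeros lie on the critical line and that Ankeny's bound is attained up to a constant. Then the zeros are biased modulo $2\pi/\log n_0(p)$ at almost every height.

\begin{proposition}\label{prop:ankeny}
Suppose that for infinitely many primes $p$ the nontrivial zeros of $L(s,(\cdot|p))$ have the form $\frac12+i\gamma$ with $\gamma\in\R$, and that $n_0(p)\gg(\log p)^2$. Then there is a function $G\in L^\infty(\R)$, nonzero almost everywhere, such that along a subsequence
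$$\frac1{\log p}\sum_{\gamma\in I}n_0(p)^{i\gamma}\longrightarrow\int_IG(t)\,dt$$
for every bounded interval $I$.
\end{proposition}

\begin{proof}
Put $y:=n_0(p)$. By Ankeny's theorem we may assume that $\sqrt y/\log p\to c\in(0,\infty)$. For $b\in C_c^\infty(\R)$ let $\widehat b(t):=\int b(v)e^{itv}\,dv$. The Guinand--Weil explicit formula, applied to $b(v)$ and to $b(v-\log y)$, gives
\begin{align*}
\sum_\gamma\widehat b(\gamma)&=b(0)\log p+O(1),\\
\sum_\gamma y^{i\gamma}\widehat b(\gamma)&=-\sum_n\frac{\Lambda(n)(n|p)}{\sqrt n}\,b\Big(\log\frac ny\Big)+O(1).
\end{align*}
A unit interval at height $t$ contains $O(\log(p(|t|+2)))$ zeros. So the first formula shows that the measures $(\log p)^{-1}\sum\delta_\gamma$ converge vaguely to $dt/2\pi$. Along a subsequence, the measures $(\log p)^{-1}\sum y^{i\gamma}\delta_\gamma$ therefore converge to $G(t)\,dt$ with $|G|\le1/2\pi$, and the stated limits hold.

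If $b$ is supported in $(-\infty,0)$, the second formula and the prime number theorem give
$$\int G(t)\widehat b(t)\,dt=-c\int e^{v/2}b(v)\,dv=-\frac c{2\pi}\int\frac{\widehat b(t)}{\frac12-it}\,dt.$$
Hence $G(t)+\frac c{2\pi}(\frac12-it)^{-1}$ is the boundary value at $w=it$ of a bounded holomorphic function $G_1$ on $\Re w>0$. The function
$$\frac{(\frac12-w)G_1(w)-c/2\pi}{\frac12+w}$$
is bounded and holomorphic there, is nonzero at $w=\frac12$, and has boundary modulus $|G|$. It follows that $G\ne0$ almost everywhere.
\end{proof}

\end{document}
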